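\documentclass[12pt]{amsart}
\usepackage{a4,amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tS}{\widetilde{\Sigma}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title{On the Volumes of Cotangent Bundles and Their Exterior Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
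We prove that in every dimension $n\ge 2$ each positive rational number is the volume of the cotangent bundle of a smooth projective variety. In particular, these volumes have no positive lower bound and do not satisfy the descending chain condition. We also decide whether the positive volumes of $\Omega^p_X$ are bounded away from zero, for all $n$ and $p$ except $p=n-2$ with $n\ge 5$ odd.
\end{abstract}

\maketitle

\section{Introduction}

Boundedness theorems in birational geometry rest on the fact that a variety of general type cannot have too few pluricanonical forms. Let $X$ be a smooth complex projective variety of dimension $n$ and let $\mathcal E$ be a vector bundle of rank $r$ on $X$. Its \emph{volume} is
$$\vol(\mathcal E)=\lim_{m\to\infty}\frac{h^0(X,\Sym^m\mathcal E)}{m^{n+r-1}/(n+r-1)!},$$
and $\mathcal E$ is called \emph{big} if this number is positive. By a theorem of Hacon--M\textsuperscript{c}Kernan \cite{hm}, Takayama \cite{ta} and Tsuji \cite{ts}, the pluricanonical maps of a variety of general type are birational from some degree on which depends only on $n$. Hence $\vol(K_X)$ is bounded below by a positive constant depending only on $n$. Moreover, the volumes of log canonical pairs of fixed dimension satisfy the \emph{descending chain condition} (DCC) as soon as their coefficients do. This is due to Alexeev \cite{al} for surfaces and to Hacon--M\textsuperscript{c}Kernan--Xu \cite{hmx} in general.

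One would like to know how much of this is special to the canonical bundle. For canonical bundles of foliations the question was raised by Hacon--Langer \cite{hl} and is still open (cf. \cite{lz}). Here we consider the bundles of holomorphic forms. The numbers $h^0(X,\Sym^m\Omega_X^p)$ are birational invariants (cf. \cite{sa}, \cite{ma}), and if $\Omega_X^p$ is big then $X$ is of general type, by Campana--P\u{a}un \cite{cp}. When $\Omega^p_X$ is nef its volume is an integer, but otherwise it is hard to compute. For surfaces of general type Bogomolov \cite{bo} showed that $\vol(\Omega^1_X)\ge c_1^2-c_2$. Better lower bounds, which take the singularities of the canonical model into account, are given in \cite{bdo}, \cite{rr}, \cite{btv} and \cite{adw}; see \cite{bdr} for recent work on the geography of surfaces with big cotangent bundle. These estimates are criteria for bigness. They do not tell how small a positive volume can be, and they leave the following question open.

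\begin{ques}\label{ques}
Fix $n$ and $p$, and consider the smooth projective $n$-folds $X$ with $\Omega^p_X$ big. Are the numbers $\vol(\Omega_X^p)$ bounded away from zero? Do they satisfy the DCC? Is there an integer $m$, depending only on $n$, such that $|\cO(m)|$ gives a birational map on $\P(\Omega^p_X)$?
\end{ques}

A positive answer to the second or the third part implies a positive answer to the first. For the cotangent bundle all three answers are negative:

\begin{thm}\label{THM}
\begin{enumerate}
\item For every $n\ge2$ and every rational number $v>0$ there is a smooth projective $n$-fold $X$ with $\vol(\Omega^1_X)=v$.
\item The volumes of the cotangent bundles of simply connected smooth projective surfaces are dense in $(0,\infty)$.
\end{enumerate}
\end{thm}

For the other exterior powers the answer depends on $p$ and on the parity of $n$.

\begin{thm}\label{forms}
Let $n\ge 2$.
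\begin{enumerate}
\item Assume that $p=1$, or $p=n-1$, or that $p=2$ and $n$ is odd. Then the numbers $\vol(\Omega_X^p)$, for $X$ a smooth projective $n$-fold, are dense in $(0,\infty)$.
\item Assume that $p=n$, or $3\le p\le n-3$, or that $n$ is even and $2\le p\le n-2$. Then there are positive constants $m$, $c$ and $C$, depending only on $n$, with the following property. For every smooth projective $n$-fold $X$ of general type, $|\cO(m)|$ gives a birational map on $\P(\Omega_X^p)$, and
$$c\cdot\vol(K_X)\le \vol(\Omega_X^p)\le C\cdot\vol(K_X).$$
\end{enumerate}
\end{thm}

The only pairs $(n,p)$ not covered are $(n,n-2)$ with $n\ge5$ odd, and we do not know the answer for them. We also do not know whether the DCC holds in (\ref{forms})(2) when $p<n$. That part of the theorem is a short consequence of \cite{hm}, \cite{ta}, \cite{ts} and classical invariant theory.

The negative results come from twisting a constant family of curves. Let $F$ be a curve of genus two and let $\tB\to B$ be a double cover with smooth nonempty branch divisor. The hyperelliptic involution and the covering involution act diagonally on $F\times\tB$. We blow up the fixed locus and take the quotient. The result is a smooth projective variety $X$ fibered over $B$, which we call a \emph{twisted product}. For surfaces we can compute its volume exactly.

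\begin{thm}\label{formula}
Let $B$ be a curve with $\beta=2g(B)-2>0$ and let $\tB\to B$ be branched at $2e>0$ points. Then the twisted product $X$ satisfies
$$\vol(\Omega^1_X)=\frac{408\,\beta^3}{(17\beta+10e)(12\beta+7e)}.$$
\end{thm}

The conditions for a symmetric differential to extend over the resolution of a single node are well understood (cf. \cite{bdo}, \cite{btv}, \cite{adw}). The difficulty is that the conditions at the six nodes of a fiber are far from independent. We describe them together by a filtration of the canonical ring of $F$, and we find the limit distribution of this filtration, in the spirit of Boucksom--Chen \cite{bc}, from a Zariski decomposition on an auxiliary surface. The simply connected examples use fibers which have no reduced component but are not divisible. This device is due to Campana \cite{ca}, and genus two fibrations of this kind on simply connected surfaces were constructed by Stoppino \cite{st}.

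Section 2 studies the filtration. In Section 3 we prove Theorem (\ref{formula}) and then Theorem (\ref{THM}). In Section 4 we estimate the volumes of twisted products of higher dimension, which gives the first part of Theorem (\ref{forms}). The second part is proved in Section 5.

\subsection{Notations and Conventions.}
All varieties are defined over $\C$. We write $\P(\mathcal E)$ for the bundle of one-dimensional quotients of $\mathcal E$, so that $\vol(\mathcal E)$ is the volume of the line bundle $\cO(1)$ on $\P(\mathcal E)$. Sections of $\Sym^m\mathcal E$ are viewed as fiberwise polynomial functions on the dual bundle. For a real number $t$ we put $t_+=\max\{t,0\}$.

For volumes of line bundles we refer to (\cite{la}, 2.2, 2.3 and 11.4). We use the following facts. The volume is continuous, and pulling back by a generically finite surjective morphism multiplies it by the degree. A direct sum of line bundles is big if some product of nonnegative powers of them is big. Finally, let $P$ be a nef and big $\Q$-divisor on a $\Q$-factorial projective surface and let $N\ge0$ satisfy $P\cdot N=0$. Then $P+N$ is a Zariski decomposition, so $\vol(P+N)=P^2$.

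\section{A filtration of the canonical ring}

Let $F$ be a curve of genus two, with hyperelliptic involution $\iota$ and Weierstrass points $W_1,\dots,W_6$. Put $R_a=H^0(F,aK_F)$ and $R=\bigoplus_{a\ge0} R_a$. We regard $R$ as the ring of regular functions on the total space of $T_F$, and we write $R_{\le a}=R_0\oplus\dots\oplus R_a$.

Choose a coordinate $x$ at $W_i$ with $\iota^*x=-x$. Let $\dot x$ be the function on $T_F$ given by $dx$, and put $z=\dot x-x$. Then $(x,z)$ are coordinates at the point $W_i$ of the zero section. Let $\nu_i$ be the monomial valuation with
$$\nu_i(x)=1,\qquad \nu_i(z)=3.$$
If $x'$ is another such coordinate, then $z'=\frac{dx'}{dx}z+O(x^3)$, so $\nu_i$ does not depend on the choice. We put $\nu=\min_i\nu_i$ and
$$V(a,k)=\{\Phi\in R_{\le a}\ :\ \nu(\Phi)\ge k\}.$$
Let $T(a,k)\subset R_a$ be the projection of $V(a,k)$. These spaces are invariant under $\mathrm{Aut}(F)$. For each $a$ we choose a basis $f_{a,i}$ of $R_a$ and integers $k_{a,i}\ge0$ such that every $T(a,k)$ is spanned by the $f_{a,i}$ with $k_{a,i}\ge k$. This section is devoted to the following asymptotic formula.

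\begin{thm}\label{sum}
Let $\beta>0$, $e\ge0$ and $\gamma$ be real numbers with $12\gamma+7e>0$. Then
$$\lim_{m\to\infty}\frac{6}{m^3}\sum_{a,i}\bigl(\beta m-(\gamma+2e)a+ek_{a,i}\bigr)_+=\frac{408\,\beta^3}{(17\gamma+10e)(12\gamma+7e)}.$$
\end{thm}

We first realize the $V(a,k)$ as linear systems. Compactify $T_F$ by a section $H$ at infinity. Let $Y$ be the weighted blow up of this ruled surface which extracts the divisors $E_i$ of the valuations $\nu_i$. It is a projective surface with quotient singularities. Put $E=\sum E_i$ and let $Z$ be the strict transform of the zero section. Then
$$V(a,k)=H^0(Y,aH-kE).$$
The zero section has self-intersection $-2$. It pulls back to $Z+E$, because $\nu_i(\dot x)=1$. Therefore
$$H^2=2,\quad H\cdot Z=H\cdot E_i=0,\quad E_i^2=-\tfrac13,\quad Z\cdot E_i=\tfrac13,\quad Z^2=-4.$$
The divisor $D=E+\frac12Z$ satisfies $D\cdot Z=0$, $D\cdot E_i=-\frac16$ and $D^2=-1$.

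\begin{lemma}\label{nef}
Put $Q=17H-24D$ and $N=12H-17D$. Then $Q$ is nef, $N$ is $\Q$-linearly equivalent to an effective $\Q$-divisor, $Q^2=2$, and $Q\cdot N=Q\cdot Z=0$.
\end{lemma}

\begin{proof}
Fix $i$ and write $F$ as $y^2=h(\xi)$, with $\deg h=5$ and $W_i$ at infinity. The section $\eta=d\xi^3/y^2\in R_3$ has divisor $W_1+\dots+W_6$. The form $\alpha=dy/y$ is $\iota$-invariant. Its only poles are simple poles at the $W_j$, with residue $r_j=1$ for $j\ne i$ and $r_i=-5$. Hence
$$\Psi_i=\eta\alpha-\eta\in R_4\oplus R_3.$$
Near $W_j$ we have $\alpha=(r_j+O(x^2))\,dx/x$, and so
$$\Psi_i=(\text{unit})\cdot\dot x^3\bigl(r_j\dot x-x+O(x^2)\dot x\bigr).$$
Thus $\nu_j(\Psi_i)=6$ for $j\neq i$, and $\nu_i(\Psi_i)=4$. Apart from the zero section, $\Psi_i$ vanishes only on the graph of the rational vector field $1/\alpha$. The strict transform $C_i\subset Y$ of this graph is therefore an irreducible curve with
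$$C_i\sim 4H-3Z-6E+2E_i.$$
Summing over $i$ gives $2N\sim Z+\sum C_i$. We also get $H\cdot C_i=8$ and $D\cdot C_i=17/3$, whence
$$Q\cdot C_i=0,\qquad Q\cdot Z=0,\qquad Q\cdot E_i=4.$$
In particular $Q\cdot N=0$. Now $12Q=17N+D$ is $\Q$-linearly equivalent to an effective divisor supported on the curves $C_i$, $Z$ and $E_i$, and $Q$ is nonnegative on each of them. So $Q$ is nef. Finally $Q^2=2\cdot17^2-24^2=2$.
\end{proof}

\begin{lemma}\label{nu}
Let $0\ne\Phi\in R_b\oplus\dots\oplus R_a$ have nonzero component in $R_b$. Then $\nu(\Phi)\le 2b$ and $\nu(\Phi)\le 17a/12$.
\end{lemma}

\begin{proof}
Put $k=\nu(\Phi)$. The divisor $\divi(\Phi)+aH-bZ-kE$ is effective and does not contain $Z$. Its intersection numbers with $Z$ and $Q$ are $4b-2k$ and $34a-24k$, and both must be nonnegative.
\end{proof}

\begin{lemma}\label{dim}
For real numbers $a>0$ and $y\ge0$,
$$\lim_{m\to\infty}\frac{\dim V(\lfloor am\rfloor,\lceil ym\rceil)}{m^2}=
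\begin{cases}
a^2-y^2/2&\text{if } y\le 24a/17,\\
(17a-12y)^2&\text{if } 24a/17\le y\le 17a/12,\\
0&\text{if } y\ge 17a/12.
\end{cases}$$
\end{lemma}

\begin{proof}
Since $V(a,k)$ is monotone in each variable and the volume is continuous, the limit is $\frac12\vol(aH-yE)$, and we may assume that $a$ and $y$ are rational. Write
$$aH-yE=(aH-yD)+\tfrac y2Z=(17a-12y)Q+\bigl((17y-24a)N+\tfrac y2Z\bigr).$$
If $y\le 24a/17$, then $aH-yD$ is a nonnegative combination of the nef divisors $H$ and $Q$, and it is orthogonal to $Z$. So the volume is $(aH-yD)^2=2a^2-y^2$. If $24a/17\le y<17a/12$, then by (\ref{nef}) the second expression is a Zariski decomposition, and the volume is $2(17a-12y)^2$. The last case follows by continuity and monotonicity.
\end{proof}

\begin{proof}[Proof of (\ref{sum})]
Let $\mu_m$ be the measure which gives mass $m^{-2}$ to each point $(a/m,k_{a,i}/m)$. By (\ref{nu}) it is supported in the cone $0\le y\le 17a/12$ of the $(a,y)$-plane. Since $\dim V(a,k)=\sum_{b\le a}\dim T(b,k)$, we have
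$$\mu_m\bigl([0,a]\times[y,\infty)\bigr)=m^{-2}\dim V(\lfloor am\rfloor,\lceil ym\rceil).$$
Let $\mu$ be the image of the measure $408\,du\,dw$ on the quadrant $u,w\ge0$ under
$$(u,w)\mapsto (17u+12w,\ 24u+17w).$$
We claim that $\mu([0,a]\times[y,\infty))$ is the limit found in (\ref{dim}). If $y\le 24a/17$, the region to be measured is the triangle $17u+12w\le a$, of mass $a^2$, minus the triangle $24u+17w<y$, of mass $y^2/2$. If $24a/17\le y\le17a/12$, it is a triangle with base $(17a-12y)/204$ on the line $u=0$ and height $17a-12y$. Otherwise it is empty. This proves the claim.

Hence $\int\varphi\,d\mu_m\to\int\varphi\,d\mu$ for every continuous function $\varphi$ with compact support on the cone. Take $\varphi=(\beta-(\gamma+2e)a+ey)_+$, whose support in the cone is compact because $12\gamma+7e>0$. The limit in the theorem is then
$$6\cdot408\iint_{u,w\ge0}\bigl(\beta-(17\gamma+10e)u-(12\gamma+7e)w\bigr)_+\,du\,dw,$$
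which has the stated value.
\end{proof}

\section{Computing the volume}

Let $f:X\to B$ be a twisted product. We write $\rho:\tB\to B$ for the double cover, $\Sigma\subset B$ for its branch divisor and $\tS\subset\tB$ for its ramification divisor. The involution of $F\times \tB$ acts freely in codimension one. So a holomorphic covariant tensor on $X$ is the same as an invariant holomorphic tensor on $F\times\tB$ which has no pole along the exceptional divisors of $X$.

The splitting $\Omega^1_{F\times\tB}=K_F\oplus\Omega^1_{\tB}$ grades such tensors by the number of factors $K_F$. We call the highest degree which occurs the \emph{vertical degree}, and the component of that degree the \emph{leading term}.

In this section $B$ is a curve. At a point of $\tS$ choose a coordinate $s$ such that $t=s^2$ is a coordinate on $B$. A symmetric differential of degree $m$ near $F\times\{0\}$, with poles only along $s=0$, can be written uniquely as
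\begin{equation}\label{exp}
\sigma=\sum_j s^j\sum_{b=0}^m \phi_{j,b}\Bigl(\frac{ds}{s}\Bigr)^{m-b},\qquad \phi_{j,b}\in R_b.
\end{equation}
We put $\Phi_j=\sum_b\phi_{j,b}\in R_{\le m}$.

\begin{lemma}\label{crit}
An invariant differential $\sigma$ as in (\ref{exp}) is holomorphic on $X$ if and only if $\nu(\Phi_j)\ge 2m-j$ for all $j$.
\end{lemma}

\begin{proof}
The functions $u=x/s$ and $t$ are coordinates on $X$ in which the exceptional curve over $W_i$ is $t=0$. The inner sum in (\ref{exp}) is $(ds/s)^m$ times the value of $\Phi_j$ at $\dot x=dx/(ds/s)$, that is, at $z=x\cdot\frac{du/u}{ds/s}$. So a monomial $x^hz^l$ of $\Phi_j$ contributes a nonzero multiple of
$$u^h\,t^{(h+3l+j-2m)/2}\,du^l\,dt^{m-l}.$$
Different triples $(h,l,j)$ give different monomials. Hence $\sigma$ has no pole along this curve if and only if $\nu_i(\Phi_j)\ge2m-j$ for all $j$.

The remaining component of the fiber is the image of $F\times\{0\}$. There is no pole along it if $j\ge m-b$ whenever $\phi_{j,b}\neq0$. This follows from the other conditions, since (\ref{nu}) gives $j\ge 2m-2b\ge m-b$.
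\end{proof}

\begin{proof}[Proof of (\ref{formula})]
We may assume that each $f_{a,i}$ is the top component of an element $\Phi_{a,i}\in V(a,k_{a,i})$ which is an eigenvector of $\iota$. Put $\cL=\rho^*K_B(\Sigma)$; it is generated by $ds/s$ at the points of $\tS$. Fix $m$. For $a\le m$, let $\cM_{a,i}$ be the summand of
$$\rho_*\bigl(\cL^{m-a}(-(2m-k_{a,i})\tS)\bigr)$$
on which the involution acts by the same sign as on $\Phi_{a,i}$. This is a line bundle on $B$ of degree
$$(m-a)(\beta+2e)-e(2m-k_{a,i})+O(1)=\beta m-(\beta+2e)a+ek_{a,i}+O(1).$$
Here and below the implied constants depend only on $\beta$ and $e$.

Filter $H^0(X,\Sym^m\Omega^1_X)$ by the vertical degree. If $\sigma$ has vertical degree at most $a$, write its component of degree $a$ as $\sum_i g_if_{a,i}$. By (\ref{crit}) we have $\phi_{j,a}\in T(a,2m-j)$, so $g_i$ is a section of $\cM_{a,i}$. Thus the $a$-th graded piece embeds in $\bigoplus_iH^0(B,\cM_{a,i})$.

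\emph{Claim:} The image contains $H^0(B,\cM_{a,i})$ whenever $\deg\cM_{a,i}>0$.

\emph{Proof of the claim:} Write $\cM=\cM_{a,i}$ and $\Phi_{a,i}=\sum_{b\le a} \phi_b$ with $\phi_b\in R_b$. The sheaf
$$\cA=\{(c,\lambda)\in\cO_B\oplus K_B(\Sigma)\ :\ \res_P\lambda=c(P)/2\text{ for all }P\in\Sigma\}$$
is an extension $0\to K_B\to\cA\to\cO_B\to0$. We have $\Sym^a\cA\subset\bigoplus_bK_B(\Sigma)^{a-b}$. Multiplying the $b$-th summand by $\binom ab^{-1}\phi_b$ defines an $\cO_B$-linear map from $\Sym^a\cA\otimes\cM$ to invariant meromorphic symmetric differentials of degree $m$, such that
\begin{equation}\label{lift}
(1,\lambda)^a\otimes g\longmapsto g\sum_b\phi_b\lambda^{a-b}.
\end{equation}
Near a point of $\Sigma$ the form $\lambda$ has residue $1/2$, so it equals $ds/s$ for a suitable choice of $s$. By (\ref{crit}) the right side of (\ref{lift}) is holomorphic on $X$. The elements $(1,\lambda)^a$ generate $\Sym^a\cA$ locally, so we obtain a map
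$$\Sym^a\cA\otimes\cM\to f_*\Sym^m\Omega^1_X.$$
Its component of vertical degree $a$ is the projection $\Sym^a\cA\otimes \cM\to\cM$. The kernel of this projection is filtered by the line bundles $K_B^l\otimes\cM$, $1\le l\le a$, which have no $H^1$. So the projection is surjective on global sections, and the claim follows.

There are $O(m^2)$ pairs $(a,i)$ with $a\le m$, and $h^0(\cM_{a,i})=(\deg\cM_{a,i})_++O(1)$. Therefore
$$h^0(X,\Sym^m\Omega^1_X)=\sum_{a\le m}\sum_i\bigl(\beta m-(\beta+2e)a+ek_{a,i}\bigr)_++O(m^2).$$
The terms with $a>m$ would be zero, by (\ref{nu}). We conclude by (\ref{sum}) with $\gamma=\beta$.
\end{proof}

\begin{proof}[Proof of (\ref{THM})(1)]
Denote the volume in (\ref{formula}) by $v(\beta,e)$. For an integer $l\ge1$ we have
$$v(2l,le)=\frac{1632\,l}{(5e+17)(7e+24)}.$$
Let $q$ be the denominator of $v$, and write $1632q=5^kq'$ with $q'$ prime to $5$. By the Chinese remainder theorem there is an $e\ge1$ with $q'\mid 5e+17$ and $5^k\mid 7e+24$. Then $l=v(5e+17)(7e+24)/1632$ is an integer, and $v(2l,le)=v$. This settles the case $n=2$.

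If $C$ is a curve of genus two, then
$$h^0(\Sym^m\Omega^1_{X\times C})=\sum_jh^0(\Sym^j\Omega^1_X)\,h^0((m-j)K_C),$$
and so $\vol(\Omega^1_{X\times C})=2\vol(\Omega^1_X)$. The general case follows by induction on $n$.
\end{proof}

For the simply connected examples, and again in Section 4, we need a cruder estimate which applies to all covariant tensors.

\begin{lemma}\label{crude}
Let $\Delta$ be a disc with coordinate $s$, and let a cyclic group act diagonally on $F\times\Delta$. Suppose that the stabilizer of a point $(W,0)$ has order $r\ge2$ and acts by scalars in coordinates $(x,s)$. Let $\sigma$ be an invariant section of $(\Omega^1)^{\otimes m}$, of vertical degree at most $a$, which is holomorphic on the minimal resolution of the quotient. Write $\sigma=\sum_js^j\sigma_j$, where $\sigma_j$ involves only $ds/s$ and forms on $F$. If $\sigma_j\ne0$, then
$$j\ge r(m-a)-3a.$$
\end{lemma}

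\begin{proof}
Write $\sigma_j=\sum_hx^h\tau_{h,j}$, where $\tau_{h,j}$ is a tensor in $dx/x$ and $ds/s$ with constant coefficients. A nonzero section of $bK_F$ vanishes at $W$ to order at most $2b$. So $\tau_{h,j}\ne0$ for some $h\le3a$.

The functions $u=x/s$ and $s^r$ are coordinates on the resolution. Substitute $dx/x=du/u+ds/s$. Every word in $\tau_{h,j}$ then has at least $m-a$ letters $ds/s$, each with a simple pole along $s^r=0$. The monomials $x^hs^j=u^hs^{h+j}$ are distinct for distinct $(h,j)$, so no cancellation occurs. Hence $(h+j)/r\ge m-a$.
\end{proof}

\begin{proof}[Proof of (\ref{THM})(2)]
Let $F$ be the curve $y^2=\xi^6+1$. Let a generator of $G=\Z/6$ act on it by $(\xi,y)\mapsto(\omega\xi,-y)$, where $\omega$ is a primitive cube root of unity. The generator has no fixed point and its cube is $\iota$. Its square fixes the points over $\xi=0$ and over $\xi=\infty$, with mutually inverse eigenvalues.

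Let $h>0$ be divisible by $6$ and let $e\ge4$. Choose distinct points $p_i,q_j\in\C$, and let $\rho:\tB\to\P^1$ be the $G$-cover
$$w^6=\prod_{i=1}^h(t-p_i)\prod_{j=1}^{2e}(t-q_j)^3.$$
Let $D_1$ and $D_2$ be the reduced preimages of $\sum p_i$ and $\sum q_j$. Their degrees are $h$ and $6e$. Let $X$ be the minimal resolution of $(F\times\tB)/G$.

Near the fiber over $q_j$ the surface $X$ is a twisted product, and that fiber is a tree of smooth rational curves with a component of multiplicity one. The singular points of the quotient over $p_i$ have types $\frac12(1,1)$, $\frac13(1,1)$ and $\frac13(1,2)$, and all three types occur. So the components of the fiber over $p_i$ have multiplicities $6$, $3$, $2$ and $4$.

\emph{(Step 1)}: $X$ is simply connected. Let $U\subset\P^1$ be the complement of the $p_i$ and $q_j$. Then $\pi_1(X)$ is a quotient of $\pi_1(X_U)$, which is an extension of $\pi_1(U)$ by $\pi_1(F)$. The image of $\pi_1(F)$ in $\pi_1(X)$ is trivial, because the fiber over $q_1$ has a simply connected neighborhood. So $\pi_1(X)$ is a quotient of $\pi_1(U)$. In this quotient, the order of a loop around a missing point divides the multiplicity of every component over that point. These multiplicities have no common factor, so $\pi_1(X)=1$.

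\emph{(Step 2)}: The upper bound. Choose the $\Phi_{a,i}$ to be eigenvectors of $G$. Put $\cL=K_{\tB}(D_1+D_2)$, which has degree $6(h+2e-2)$. Let $\cM_{a,i}(j)$ be the summand of
$$\rho_*\bigl(\cL^{m-a}(-jD_1-(2m-k_{a,i})D_2)\bigr)$$
whose sections $g$ make $gf_{a,i}$ invariant. It is a line bundle on $\P^1$ of degree
$$(h-2)m-\tfrac h6j-(h-2+2e)a+ek_{a,i}+O(1),$$
with an error depending only on $h$ and $e$. Let $\sum_i g_if_{a,i}$ be the leading term of a section of $\Sym^m\Omega_X^1$. By (\ref{crit}), and by (\ref{crude}) with $r=3$, each $g_i$ is a section of $\cM_{a,i}(3m-6a)$. Put $\beta=h/2-2$. Then (\ref{sum}) with $\gamma=-2$ gives
$$\vol(\Omega^1_X)\le\frac{408\,\beta^3}{(10e-34)(7e-24)}.$$

\emph{(Step 3)}: The lower bound. Let $\lambda$ be the logarithmic form on $\P^1$ with residue $1/2$ at each $q_j$, residue $-e$ at $p_1$, and no other pole. For $a\le m$ and $g\in H^0(\cM_{a,i}(3m))$, consider the invariant differential $g\sum_b\phi_b\lambda^{a-b}$ of (\ref{lift}). Its leading term is $gf_{a,i}$, and by (\ref{crit}) it is holomorphic over the $q_j$.

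Over $p_i$, let $s$ be a coordinate on $\tB$ with $s^6=t-p_i$. The differential is locally a form of degree $m$ in $dx/x$ and $ds/s$ whose coefficients are divisible by $s^{3m}$. These two forms have at most simple poles on $X$. Every component of the fiber has multiplicity at least two, so the coefficients vanish along it to order at least $m$. Hence the differential is holomorphic on $X$.

We now apply (\ref{sum}) with $\gamma=h-2$. The terms with $a>m$ vanish because $\gamma\ge\beta$. We get
$$\vol(\Omega^1_X)\ge\frac{408\,\beta^3}{(10e+17(h-2))(7e+12(h-2))}.$$

Given $v>0$, let $h\to\infty$ and take $e=\lfloor(408\beta^3/(70v))^{1/2}\rfloor$. Then $h/e\to0$, and both bounds tend to $v$.
\end{proof}

\section{Bounding the vertical degree}

In this section $(n,p)$ is as in (\ref{forms})(1), and $d=n-1$. Let $B$ be a product of $d$ curves of genus two and let $L$ be a very ample line bundle on $B$. For $N\ge1$, choose a section $h$ of $L^{2N}$ with smooth zero divisor $\Sigma$. It defines a double cover $\rho:\tB\to B$ with $\cO(\tS)=\rho^*L^N$. Let $X_N$ be the corresponding twisted product.

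\begin{thm}\label{small}
There is a constant $C$, independent of $N$, such that
$$0<\vol(\Omega^p_{X_N})\le C/N^2.$$
\end{thm}

\begin{proof}[Proof of (\ref{forms})(1)]
The map $X_N\to B$ has connected fibers, so $\pi_1(X_N)$ surjects onto $\Z$. Thus $X_N$ has connected \'etale covers of every degree, and all positive integer multiples of $\vol(\Omega^p_{X_N})$ are volumes. Now let $N\to\infty$ in (\ref{small}).
\end{proof}

We write $X=X_N$ and begin with the positivity in (\ref{small}).

\begin{lemma}\label{big}
The bundle $\Omega^p_X$ is big.
\end{lemma}

\begin{proof}
Consider the subsheaf $\cW=K_F(-\tS)\oplus\rho^*\Omega^1_B$ of $\Omega^1_{F\times\tB}$. Near the fixed locus it is freely generated by forms from $B$ and by the invariant form $s\,dx=t\,du+\frac u2dt$. All of these are holomorphic on $X$. Hence so are the invariant sections of $\Sym^m\bigwedge^p\cW$.

The bundle $\bigwedge^p\cW=\rho^*\Omega^p_B\oplus\bigl(K_F(-\tS)\otimes\rho^*\Omega_B^{p-1}\bigr)$ is a direct sum of line bundles. Since $1\le p\le d$, the product of the summands of $\rho^*\Omega_B^p$ is ample on $\tB$. A high power of it, tensored with any one of the other summands, is ample on $F\times\tB$. So $\bigwedge^p\cW$ is big. Passing to invariants does not change the transcendence degree of its ring of sections, and the lemma follows.
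\end{proof}

Let $\cD$ be the bundle of differential operators of order at most one on $L^{2N}$. It is an extension of $T_B$ by $\cO_B$ whose class is a nonzero multiple of $c_1(L)$, so its isomorphism class does not depend on $N$. Fix an integer $c\ge1$, independent of $N$, such that $\cD\otimes L^c$ is globally generated. Then $T_B\otimes L^c$ is globally generated too. Since $\Sigma$ is smooth, applying operators to $h$ gives an exact sequence of vector bundles
\begin{equation}\label{atiyah}
0\to T_B(-\log\Sigma)\to\cD\to L^{2N}\to0.
\end{equation}

\begin{prop}\label{vertical}
The vertical degree $a$ of a nonzero section $\sigma$ of $\Sym^m\Omega_X^p$ satisfies $aN\le2cpm$.
\end{prop}

\begin{proof}
By our assumption on $(n,p)$, every $p$-vector in an $n$-dimensional space can be written in terms of $d$ vectors, as
$$v_1,\qquad v_1\wedge\dots\wedge v_d,\qquad\text{or}\qquad v_1\wedge v_2+\dots+v_{d-1}\wedge v_d$$
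in the three respective cases. Evaluating $\sigma$ on this expression gives a function $P(v_1,\dots,v_d)$ on $T_X^{\oplus d}$, homogeneous of degree $M=pm$. The evaluation is injective and commutes with rescaling of the direction $T_F$, so $P$ also has vertical degree $a$.

Call a tangent vector of $F\times\tB$ horizontal if its component in $T_F$ is zero. As $T_F$ has rank one, after a constant linear change of the variables $v_1,\dots,v_d$ we may assume that the leading term of $P$ is nonzero on some tuple with $v_2,\dots,v_d$ horizontal. Its restriction to such tuples is a polynomial function of degree $M-a$ on $T_{\tB}^{\oplus d}$, with values in $R_a$. Composing with a linear form on $R_a$, we get a nonzero scalar function $P'$.

\emph{Claim:} If $\xi_1$ is a local section of $T_B$ and $\xi_2,\dots,\xi_d$ are local sections of $T_B(-\log\Sigma)$, then $P'(\xi_1,\dots,\xi_d)$ vanishes along $\tS$ to order at least $7a/12$.

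\emph{Proof of the claim:} Take coordinates $(s,y)=(s,y_2,\dots,y_d)$ on $\tB$ such that $(t=s^2,y)$ are coordinates on $B$. Locally over $B$, the variety $X$ is the product of a two-dimensional twisted product and a polydisc. The horizontal vector fields $s\partial_s=2t\partial_t-u\partial_u$ and $\partial_{y_i}$ are holomorphic on $X$. Hence so are the horizontal lifts of $\xi_2,\dots,\xi_d$. Thus $P(\,\cdot\,,\xi_2,\dots,\xi_d)$ is a sum of holomorphic symmetric differentials of vertical degree at most $a$.

Expand it in monomials in the $dy_i$ and fix $y$. Each coefficient is a sum of differentials of the form (\ref{exp}). For one of degree $k$, Lemmas (\ref{crit}) and (\ref{nu}) show that $j\ge2k-17a/12$ whenever $\Phi_j\ne0$. Its terms of vertical degree $a$ are constant multiples of
$$s^{j-2k+2a}\,\phi_{j,a}\,dt^{k-a},$$
and $j-2k+2a\ge 7a/12$. This proves the claim.

Put $l=\lceil 7a/12\rceil$. By the claim, $P'$ is a nonzero section of
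$$\rho^*\Bigl(\Sym^{M-a}\bigl(\Omega^1_B\oplus\Omega^1_B(\log\Sigma)^{\oplus(d-1)}\bigr)\otimes L^{-lN}\Bigr).$$
Choose a point $b\in\tB\setminus\tS$ and vectors $v_1,\dots,v_d$ at $b$ with $P'(v_1,\dots,v_d)\neq0$, and trivialize $L$ at $\rho(b)$. Extend $v_1$ to a global section $\xi_1$ of $T_B\otimes L^c$. For $i\ge2$, regard $v_i$ as a vector of $T_B(-\log\Sigma)\subset\cD$ and extend it to a global section $\xi_i$ of $\cD\otimes L^c$.

The $d-1$ sections $\xi_2(h),\dots,\xi_d(h)$ vanish at $b$. Since $\dim\tB=d$, they vanish on some irreducible complete curve $\Gamma\subset\tB$ through $b$. By (\ref{atiyah}), the restrictions of $\xi_2,\dots,\xi_d$ to $\Gamma$ are sections of $\rho^*(T_B(-\log\Sigma)\otimes L^c)|_\Gamma$. So $P'(\xi_1,\dots,\xi_d)$ is a section of $\rho^*L^{c(M-a)-lN}|_\Gamma$ which is nonzero at $b$. As $\rho^*L$ is ample, $lN\le cM$. Hence $aN\le\frac{12}{7}cM\le 2cpm$.
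\end{proof}

\begin{proof}[Proof of (\ref{small})]
By (\ref{big}), only the upper bound remains. The leading term of a section of $\Sym^m\Omega^p_X$ of vertical degree $a$ is a meromorphic section of
$$R_a\otimes\rho^*\mathcal E_a,\qquad \mathcal E_a=\Sym^{m-a}\Omega_B^p\otimes\Sym^a\Omega_B^{p-1},$$
with poles only along $\tS$. These poles have order at most $5a$. To see this, regard the section as a tensor, expand it in words in the $dy_i$, and fix $y$. A coefficient with $k$ remaining slots has only terms $s^j\sigma_j$ with $j\ge2k-5a$, by (\ref{crude}) with $r=2$. Rewriting $ds/s$ as $dt/2s^2$ lowers the exponent of $s$ by at most $2k$.

Since $T_B\otimes L^c$ is globally generated, $\Omega^1_B$ embeds in $(L^c)^{\oplus d}$. So $\mathcal E_a$ embeds in a direct sum of copies of $L^{cpm}$ of the same rank. This rank is at most $(m+1)^{r-2}$, where $r=\binom np=\binom dp+\binom d{p-1}$. By (\ref{vertical}) we have $5aN\le10cpm$. Moreover $\dim R_a\le2a+1$, and
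$$h^0(\tB,\rho^*L^j)=h^0(B,L^j)+h^0(B,L^{j-N})\le2h^0(B,L^j).$$
Summing over $a\le 2cpm/N$, we obtain
$$h^0(X,\Sym^m\Omega_X^p)\le 2\Bigl(\frac{2cpm}{N}+1\Bigr)^2(m+1)^{r-2}\,h^0(B,L^{11cpm}).$$
As $m\to\infty$, the right side is asymptotic to $C'm^{d+r}/N^2$, with $C'$ independent of $N$. Since $d+r=n+r-1$, the theorem follows.
\end{proof}

\section{Effective birationality}

In the cases of (\ref{forms})(2), a symmetric power of $\Omega^p_X$ contains a positive power of $K_X$. This lets us apply the following theorem.

\begin{thm}[\cite{hm}, \cite{ta}, \cite{ts}]\label{hmtt}
For every $n$ there is an integer $r_n$ such that $|rK_X|$ gives a birational map for all $r\ge r_n$ and all smooth projective $n$-folds $X$ of general type.
\end{thm}

\begin{lemma}\label{inv}
For $(n,p)$ as in (\ref{forms})(2), there is a nonconstant homogeneous $SL_n$-invariant polynomial on $\bigwedge^p\C^n$.
\end{lemma}

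\begin{proof}
This is classical. It is clear for $p=n$. Otherwise we may assume $p\le n/2$, by duality. For $p=2$ and $n$ even we take the Pfaffian. For $p=3$ and $n=6,7,8$ there are invariants of degrees $4$, $7$ and $16$ respectively (cf. \cite{sk}). In all other cases $\binom np\ge n^2>\dim SL_n$, so there is a nonconstant rational invariant. Its numerator and denominator in lowest terms are invariant, because $SL_n$ has no nontrivial characters. We take a nonconstant homogeneous component of one of them.
\end{proof}

\begin{proof}[Proof of (\ref{forms})(2)]
A power of the invariant in (\ref{inv}) gives an inclusion
\begin{equation}\label{det}
K_X^r\hookrightarrow\Sym^k\Omega^p_X,
\end{equation}
where $kp=rn$, $r\ge r_n$, and $k$ and $r$ depend only on $n$ and $p$. By (\ref{hmtt}) there are sections $s_0,\dots,s_n$ of $K_X^r$ such that the ratios $s_i/s_0$ are algebraically independent. For $0\le q\le n$, the expressions
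$$s_0^{q+1}\,d(s_{i_1}/s_0)\wedge\dots\wedge d(s_{i_q}/s_0),\qquad 1\le i_1<\dots<i_q\le n,$$
are holomorphic sections of $\Omega^q_X\otimes K_X^{r(q+1)}$, and they form a basis at the general point. We use this for $q=p$ and for $q=n-p$. Since $\Omega_X^p=(\Omega_X^{n-p})^\vee\otimes K_X$, we obtain inclusions
\begin{equation}\label{sandwich}
\bigl(K_X^{-r(p+1)}\bigr)^{\oplus l}\hookrightarrow\Omega_X^p\hookrightarrow\bigl(K_X^{1+r(n-p+1)}\bigr)^{\oplus l},\qquad l=\binom np.
\end{equation}
For $j>0$ the bundle $(K_X^j)^{\oplus l}$ has volume $\binom{n+l-1}{n}j^n\vol(K_X)$. So the second inclusion gives the upper bound.

Let $\pi:\P(\Omega^p_X)\to X$ be the projection, and put $A=\cO(1)\otimes\pi^*K_X^{r(p+2)}$. By the first inclusion in (\ref{sandwich}), $\pi_*A$ contains $(K_X^r)^{\oplus l}$. Hence $|A|$ gives a birational map, and $\vol(A)\ge r^n\vol(K_X)$. By (\ref{det}), the line bundle $\cO(m)\otimes A^{-1}$ has a nonzero section for $m=1+k(p+2)$. Therefore $|\cO(m)|$ gives a birational map, and
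$$\vol(\Omega_X^p)\ge \frac{r^n}{m^{n+l-1}}\vol(K_X).$$
There are finitely many $p$ for each $n$, and $m$ may be replaced by any positive multiple. So the constants can be chosen to depend only on $n$.
\end{proof}

\end{document}
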